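\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Global Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
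\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiscale expansion of stochastic FitzHugh-Nagumo pulses]
{A short proof of the multiscale expansion for stochastic FitzHugh-Nagumo pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Eichinger, Gnann, and Kuehn
[Ann. Appl. Probab., 32:3229--3282, 2022] on the fast FitzHugh-Nagumo pulse under
additive noise. They decompose the solution into a randomly shifted pulse, a
Gaussian fluctuation, and a remainder, both for a finite relaxation rate of the
phase and for immediate relaxation. We compare the solution, path by path, with one
Gaussian process. The comparison rests on a single differential inequality in
Fourier space, which also yields existence, uniqueness, and regularity. The phase
for immediate relaxation is a linear functional of that Gaussian process, and the
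phase for a finite rate is an exponential moving average of it. No It\^o formula,
stopping-time argument, or decay estimate for the linearization at the pulse is
needed. The resulting bounds are uniform in the relaxation rate, and the polynomial
bound on the exit probability improves to a Gaussian one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stochastic FitzHugh-Nagumo equations}
The subject of this note is the system
\begin{subequations}\label{sfhn}
\begin{align}
\dd\tilde u &= \big(\nu\partial_x^2\tilde u+f(\tilde u)-\tilde v\big)\,\dd t+\sigma\,\dd W,\\
\dd\tilde v &= \eps(\tilde u-\gamma\tilde v)\,\dd t
\end{align}
\end{subequations}
on the real line. Here $\nu,\eps,\gamma>0$ are fixed, $f$ is a bistable reaction term
such as $f(w)=w(1-w)(w-a)$, and $W$ is a Wiener process in $H^1(\R)$, entering with
amplitude $\sigma>0$. For $\sigma=0$ this is the model of nerve conduction
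of~\cite{FitzHugh,Nagumo}, with voltage $\tilde u$ and recovery variable $\tilde v$.

Eichinger, Gnann, and Kuehn~\cite[Theorems~3.3 and~3.4]{EGK} proved that a solution
$\tilde X=(\tilde u,\tilde v)^\top$ starting near the fast pulse $\hat X$ of speed $s$
has, on bounded time intervals, the form
\[
\tilde X(t,\cdot)=\hat X\big(\cdot+st+\sigma\varphi_0^m(t)\big)+\sigma X_0^m(t,\cdot)+\sigma S^m(t,\cdot).
\]
The processes $\varphi_0^m$ and $X_0^m$ are Gaussian, the remainder $S^m$ is small with
high probability, and $m\in(0,\infty]$ is the rate at which the phase adapts to the
solution. Our purpose is to reprove both theorems by a simpler argument that uses no
result of~\cite{EGK}.

\subsection{Traveling pulses and the translation eigenvalue}\label{sec:pulse}
A traveling pulse is a non-constant solution $\hat X(x+st)$ of \eqref{sfhn} with
$\sigma=0$ whose profile $\hat X=(\hat u,\hat v)^\top$ vanishes at $\pm\infty$. Thus
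\begin{equation}\label{tw}
s\hat u'=\nu\hat u''+f(\hat u)-\hat v,\qquad s\hat v'=\eps(\hat u-\gamma\hat v).
\end{equation}
Fast pulses for small $\eps$ were constructed in~\cite{Carpenter,Conley}. Their
stability among bounded uniformly continuous functions is due to Jones~\cite{Jones}
for the cubic and to Yanagida~\cite{Yanagida} for general bistable $f$; for Sobolev
spaces see~\cite{GLS}. Of this theory we need one fact from~\cite{Jones,Yanagida}: the
eigenvalue $0$ caused by translation invariance is algebraically simple. The same
fact is imported in~\cite{EGK}, where it enters the construction of the projections
in which the theorems are formulated.

\subsection{Approaches to the velocity correction}
Letting the phase relax towards the solution at rate $m$ goes back to Kr\"uger and
Stannat~\cite{KS14}. Expansions of the above type were obtained by Lang~\cite{Lang} for
neural fields and by Kr\"uger and Stannat~\cite{KS17} for scalar bistable equations.
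The proof in~\cite{EGK} follows this line. It constructs a variational solution
by means of~\cite{LR} and improves its regularity. It then derives an equation for $S^m$
and estimates three source terms in $H^1$, one of which contains $\dot\varphi_0^m$ and is
integrated by parts. The case $m=\infty$ is reached through H\"older estimates for $W$
and auxiliary stopping times. Other notions of phase are used in~\cite{HH,IM,KvW}.

The work closest to ours is that of Gnann, Westdorp, and van Winden~\cite{GWW} on a
stochastic Schr\"odinger equation. They expand around the unshifted wave first and
introduce the shift afterwards by Taylor's formula, and we take this idea from them.
Van Winden~\cite{vW} uses it to prove orbital stability of abstract, linearly stable
patterns. Both papers dispense with the parameter $m$, and neither proves the theorems
considered here. Subtracting a stochastic convolution to obtain a random PDE is
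classical~\cite{DPZ}, and small-noise expansions for dissipative drifts were developed
in~\cite{ADM}.

Reversing the order of expansion and shift does not by itself control the solution,
its exit time, or the dependence on $m$. We settle these points as follows.
\begin{itemize}
\item One inequality in Fourier space (Lemma~\ref{lem:energy}) shows that an $L^2$
source in the voltage equation produces an $H^1$ response in \emph{both} components.
Hence the nonlinear terms are estimated only in $L^2$. Together with $f'\le\eta$, this
gives a comparison with the linearized solution $Y$ that holds on every path, however
large. The comparison replaces the existence theory, the regularity theory, and the
exit-time argument.
\item The phase $\varphi_0^\infty$ is a bounded linear functional of $Y$, and
$\dot\varphi_0^m=m(\varphi_0^\infty-\varphi_0^m)$. This is just the linearized relaxation
law, but using it in place of the stochastic integral for $\varphi_0^m$ exhibits
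$\varphi_0^m$ as an average of $\varphi_0^\infty$. All $m\in(0,\infty]$ can then be
treated at once, and the limit $m\to\infty$ is that of an approximate identity.
\end{itemize}

\subsection{Outline}
The setting and two auxiliary propositions are in \S\ref{sec:setting}. The theorems
are stated in \S\ref{sec:main} and proved in \S\ref{sec:proofs}, and
\S\ref{sec:conclusions} comments on their scope. The two propositions are proved in
Appendix~\ref{sec:appendix}.

\section{Setting and auxiliary results}\label{sec:setting}
Fix $T\in(0,\infty)$ and a filtered probability space satisfying the usual conditions.
Let $W$ be a $Q$-Wiener process with respect to this filtration, where
$\sqrt Q\colon L^2(\R)\to H^1(\R)$ is Hilbert-Schmidt. We write $\be:=(1,0)^\top$ and
$\cT_cg:=g(\cdot+c)$. A subscript $t$ on the pulse denotes transport, not
differentiation: $\hat X_t:=\cT_{st}\hat X$, $\hat X_t':=\cT_{st}\hat X'$, and
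$\hat u_t:=\cT_{st}\hat u$. Set
\[
A:=\begin{pmatrix}\nu\partial_x^2&-1\\ \eps&-\eps\gamma\end{pmatrix},\qquad
B(t):=\diag\big(f'(\hat u_t),0\big),\qquad
\cL_{st}:=A+B(t),\qquad \cL^\#:=A-s\partial_x+B(0).
\]

\begin{assumption}\label{ass:f}
We have $f\in C^2(\R)$, $f(0)=0$, $f'(0)<0$, $f'\le\eta$ for some $\eta\ge0$, and
$\abs{f''(w)}\le C(1+\abs w)$.
\end{assumption}

\begin{assumption}\label{ass:pulse}
There are $s\ne0$ and a non-trivial solution of \eqref{tw} with
$(\hat u,\hat u',\hat v)\to0$ at $\pm\infty$. The eigenvalue $0$ of $\cL^\#$ on the
bounded uniformly continuous functions is algebraically simple: in that space, the
kernel of $\cL^\#$ is spanned by $\hat X'$, and $\cL^\#U=\hat X'$ has no solution.
\end{assumption}

Both assumptions hold in the setting of~\cite{EGK}. The first follows from Global
Assumptions~2.2 there, which require among other things that $f''$ be Lipschitz. For
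the fast pulse and small $\eps$, the second is the result of Jones and Yanagida
recalled in \S\ref{sec:pulse}. Assumption~\ref{ass:f} implies, for $b,w\in\R$,
\begin{subequations}
\begin{align}
\big(f(b+w)-f(b)\big)w&\le\eta w^2,\label{f1}\\
\abs{f(b+w)-f(b)}&\le C(1+b^2+w^2)\abs w,\label{f2}\\
\abs{f(b+w)-f(b)-f'(b)w}&\le C(1+\abs b+\abs w)w^2.\label{f3}
\end{align}
\end{subequations}

We write $\norm\cdot$ for the norm of $L^2=L^2(\R)$. The spaces $H:=L^2\times L^2$ and
$\cV:=H^1\times H^1$ carry the Hilbert norms
\[
\norm{(w,p)^\top}_H^2:=Z\big(\eps\norm w^2+\norm p^2\big),\qquad
\norm U_\cV^2:=\norm U_H^2+\norm{\partial_xU}_H^2,
\]
with $Z>0$ chosen so that $\norm{\hat X'}_H=1$. Translations are isometries of both.
For paths we put $\norm U_T:=\sup_{t\in[0,T]}\norm{U(t)}_\cV$. We fix $Y^{(0)}\in\cV$ and
start \eqref{sfhn} at $\hat X+\sigma Y^{(0)}$. Constants $c,C\in(0,\infty)$ may depend on
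the deterministic equation, the pulse, $T$, $Q$, and $Y^{(0)}$. They never depend on
$\sigma$, $m$, $q$, $t$, or the sample path.

\subsection{Linearization around the traveling wave}
On the complexification $H_\C$ of $H$, the operator $\cL^\#$ has domain $H^2\times H^1$.

\begin{proposition}\label{prop:lin}
\begin{enumerate}[(a)]
\item We have $\hat X,\hat X',\hat X''\in\cV$.
\item The operators $A$ and $\cL^\#$ generate $C_0$-semigroups on $H$ which restrict to
$C_0$-semigroups on $\cV$. The operators
$P(t,r):=\cT_{st}e^{(t-r)\cL^\#}\cT_{-sr}$, $t\ge r\ge 0$, form the evolution family
generated by $(\cL_{st})_{t\ge0}$, that is,
\begin{equation}\label{duhamel}
P(t,r)=e^{(t-r)A}+\int_r^te^{(t-\tau)A}B(\tau)P(\tau,r)\,\dd\tau .
\end{equation}
\item The point $0$ is isolated in the spectrum of $\cL^\#$ on $H_\C$. Its Riesz
projection has the form $\Pi^{\#,0}U=\ell(U)\hat X'$, where $\ell$ is a bounded
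functional that is real on $H$ and satisfies $\ell(\hat X')=1$. With
$\ell_t:=\ell\circ\cT_{-st}$ we have
\begin{equation}\label{invariance}
P(t,r)\hat X_r'=\hat X_t',\qquad \ell_t\circ P(t,r)=\ell_r.
\end{equation}
\end{enumerate}
\end{proposition}

Define $\Pi^0_{st}:=\cT_{st}\Pi^{\#,0}\cT_{-st}$ and $\Pi_{st}:=\mathrm{id}-\Pi^0_{st}$.
By part (c) and $\norm{\hat X'}_H=1$,
\begin{equation}\label{rankone}
\Pi^0_{st}U=\ell_t(U)\hat X_t',\qquad \big(\Pi^0_{st}U,\hat X_t'\big)_H=\ell_t(U).
\end{equation}

\subsection{Existence, uniqueness, and comparison with the linearized solution}
The deviation $X=(u,v)^\top:=\tilde X-\hat X_t$ from the unshifted pulse obeys
\begin{equation}\label{eqX}
\dd X=\Big(AX+\big(f(\hat u_t+u)-f(\hat u_t)\big)\be\Big)\dd t+\sigma\be\,\dd W,\qquad X(0)=\sigma Y^{(0)}.
\end{equation}

\begin{definition}
Let $V:=H^1\times L^2$. A \emph{variational solution} of \eqref{eqX} is a continuous
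adapted $H$-valued process in $L^2([0,T]\times\Omega;V)$ which almost surely satisfies
the time-integrated form of \eqref{eqX} in $V^*=H^{-1}\times L^2$.
\end{definition}

The solution of the linearized equation, and its size, are
\begin{equation}\label{defY}
Y(t):=P(t,0)Y^{(0)}+\int_0^tP(t,r)\be\,\dd W(r),\qquad M:=\norm Y_T.
\end{equation}
Neither depends on $\sigma$.

\begin{proposition}\label{prop:comp}
The process $Y$ has a version with paths in $C([0,T];\cV)$, and $\E e^{cM^2}<\infty$ for
some $c>0$. For every $\sigma>0$, equation \eqref{eqX} has a unique variational solution.
Almost surely, it lies in $C([0,T];\cV)$ and satisfies
\begin{subequations}
\begin{align}
\norm{X-\sigma Y}_T&\le C\norm X_T^2\big(1+\norm X_T\big),\label{compX}\\
\norm{X-\sigma Y}_T&\le C(\sigma M)^2(1+\sigma M)^7.\label{compY}
\end{align}
\end{subequations}
\end{proposition}

\section{Main results}\label{sec:main}
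Throughout, $\sigma>0$ and $q\in[0,\frac12)$, and $X$ is given by
Proposition~\ref{prop:comp}. Pathwise statements hold almost surely.

\subsection{Reduced dynamics and multiscale expansion}
For $m\in(0,\infty)$, the reduced system of~\cite{EGK} is
\begin{subequations}\label{reduced}
\begin{align}
\dd\dot\varphi_0^m&=-m\dot\varphi_0^m\,\dd t+m\big(\Pi^0_{st}\be\,\dd W,\hat X_t'\big)_H,\label{red1}\\
\dd X_0^m&=\big(\cL_{st}X_0^m-\dot\varphi_0^m\hat X_t'\big)\dd t+\be\,\dd W,\label{red2}
\end{align}
\end{subequations}
with $\varphi_0^m(0)=0$, $\dot\varphi_0^m(0)=m(\Pi^{\#,0}Y^{(0)},\hat X')_H$, and
$X_0^m(0)=Y^{(0)}$. Given its solution, define the remainder $S^m$ by
\begin{equation}\label{decomp}
\tilde X(t)=\hat X\big(\cdot+st+\sigma\varphi_0^m(t)\big)+\sigma X_0^m(t)+\sigma S^m(t),
\end{equation}
and let
\begin{subequations}\label{times}
\begin{align}
\tau_{q,\sigma}&:=\inf\big(\{t\in[0,T]:\norm{X(t)}_\cV\ge\sigma^{1-q}\}\cup\{T\}\big),\\
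\tau^m_{q,\sigma}&:=\inf\big(\{t\in[0,T]:\abs{\varphi_0^m(t)}\ge\sigma^{-q}\}\cup\{T\}\big),\\
\Omega^m_{q,\sigma}&:=\big\{\min\{\tau_{q,\sigma},\tau^m_{q,\sigma}\}=T\big\}.
\end{align}
\end{subequations}

\begin{theorem}\label{th:multi}
Let $m\in(0,\infty)$.
\begin{enumerate}[(a)]
\item System \eqref{reduced} has a unique mild solution, namely
\begin{subequations}
\begin{align}
\varphi_0^m(t)&=(1-e^{-mt})\big(\Pi^{\#,0}Y^{(0)},\hat X'\big)_H
+\int_0^t\big(1-e^{-m(t-r)}\big)\big(\Pi^0_{sr}\be\,\dd W(r),\hat X_r'\big)_H,\label{phim}\\
X_0^m(t)&=P(t,0)Y^{(0)}-\varphi_0^m(t)\hat X_t'+\int_0^tP(t,r)\be\,\dd W(r).\label{xm}
\end{align}
\end{subequations}
\item On $\Omega^m_{q,\sigma}$ we have
\begin{equation}\label{rem}
\norm{S^m}_T\le C\sigma^{1-2q}\big(1+\sigma^{1-q}\big).
\end{equation}
Without restriction to this event,
\begin{equation}\label{rem2}
\norm{S^m}_T\le C\sigma M^2(1+\sigma M)^7.
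\end{equation}
\item We have
\begin{equation}\label{prob}
1-\PP\big[\Omega^m_{q,\sigma}\big]\le C\exp\big(-c\sigma^{-2q}\big)\le (C/c)\,\sigma^{2q}.
\end{equation}
In particular, $\PP[\Omega^m_{q,\sigma}]\to1$ as $\sigma\searrow0$ if $q>0$.
\end{enumerate}
\end{theorem}

\subsection{Immediate relaxation}
For $m=\infty$ put
\begin{subequations}
\begin{align}
\varphi_0^\infty(t)&:=\big(\Pi^{\#,0}Y^{(0)},\hat X'\big)_H+\int_0^t\big(\Pi^0_{sr}\be\,\dd W(r),\hat X_r'\big)_H,\label{phiinf}\\
X_0^\infty(t)&:=P(t,0)\Pi_0Y^{(0)}+\int_0^tP(t,r)\Pi_{sr}\be\,\dd W(r),\label{xinf}
\end{align}
\end{subequations}
and define $S^\infty$ and $\Omega^\infty_{q,\sigma}$ by \eqref{decomp} and \eqref{times}.

\begin{theorem}\label{th:imm}
\begin{enumerate}[(a)]
\item We have $\Pi^0_{st}X_0^\infty(t)=0$ for all $t\in[0,T]$.
\item For every $\delta\in(0,T]$,
\[
\lim_{m\to\infty}\E\Big[\sup_{t\in[\delta,T]}\Big(\abs{\varphi_0^m(t)-\varphi_0^\infty(t)}+\norm{X_0^m(t)-X_0^\infty(t)}_\cV\Big)\Big]=0.
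\]
\item Theorem~\ref{th:multi}\,(b) holds for $m=\infty$.
\item Theorem~\ref{th:multi}\,(c) holds for $m=\infty$.
\item Let $\sigma\le1$, $t\in[0,T]$, and
$J(\varphi):=\norm{\Pi^0_{st}(\tilde X(t)-\hat X(\cdot+st+\sigma\varphi))}_H^2$. On
$\Omega^\infty_{q,\sigma}$, the point $\varphi_0^\infty(t)$ is an approximate local
minimizer of $J$, in the sense that
\[
\abs{J'(\varphi_0^\infty(t))}\le C\sigma^{3-2q},\qquad
\abs{J''(\varphi_0^\infty(t))-2\sigma^2}\le C\sigma^{3-q}.
\]
In particular, $J''(\varphi_0^\infty(t))>0$ for small $\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems~3.3 and~3.4 of~\cite{EGK}, numbered as in the arXiv
version. They add the uniformity in $m$, the bound \eqref{rem2}, the exponential bound
in \eqref{prob}, and the error $\sigma^{3-q}$ instead of $\sigma^{3-2q}$ for $J''$. Two
details of the original wording need adjusting. The initial velocity and \eqref{phim}
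must contain the rescaled datum $Y^{(0)}$, called $X_0^{(0)}$ there, as they do in the
proof given there. Also, the limit $\PP[\Omega^m_{q,\sigma}]\to1$ requires $q>0$: if
$\norm{Y^{(0)}}_\cV\ge1$, then $\tau_{0,\sigma}=0$ for every $\sigma$.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The reduced dynamics}

\begin{proof}[Proof of Theorem~\ref{th:multi}\,(a) and Theorem~\ref{th:imm}\,(a), (b)]
By \eqref{rankone}, definition \eqref{phiinf} reads
$\varphi_0^\infty(t)=\ell_0(Y^{(0)})+\int_0^t\ell_r(\be\,\dd W(r))$. Applying $\ell_t$ to
\eqref{defY} and using \eqref{invariance}, we get
\begin{equation}\label{phiY}
\varphi_0^\infty(t)=\ell_t(Y(t)).
\end{equation}
Equation \eqref{red1} says that $\dd\dot\varphi_0^m=m\,\dd(\varphi_0^\infty-\varphi_0^m)$.
With the initial conditions, it is therefore equivalent to the pathwise problem
$\dot\varphi_0^m=m(\varphi_0^\infty-\varphi_0^m)$, $\varphi_0^m(0)=0$. Its unique solution is
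\begin{equation}\label{average}
\varphi_0^m(t)=\int_0^tme^{-mr}\varphi_0^\infty(t-r)\,\dd r,
\end{equation}
and an integration by parts turns this into \eqref{phim}. The mild solution of
\eqref{red2} is by definition $Y(t)-\int_0^t\dot\varphi_0^m(r)P(t,r)\hat X_r'\,\dd r$. By
\eqref{invariance} this equals $Y(t)-\varphi_0^m(t)\hat X_t'$, which is \eqref{xm}.

Since $P(t,r)\Pi^0_{sr}U=\ell_r(U)\hat X_t'$, formula \eqref{xinf} takes the same form.
The kernel in \eqref{average} is positive with mass at most one. Hence, for all
$m\in(0,\infty]$,
\begin{equation}\label{key}
X_0^m(t)=Y(t)-\varphi_0^m(t)\hat X_t',\qquad \sup_{t\in[0,T]}\abs{\varphi_0^m(t)}\le\norm\ell\,M,
\end{equation}
where $\norm\ell$ is the norm of $\ell$ on $H$. Together with \eqref{phiY}, this gives
$\ell_t(X_0^\infty(t))=0$, which is Theorem~\ref{th:imm}\,(a).

Let $\varpi$ be the modulus of continuity of the path $\varphi_0^\infty$ on $[0,T]$.
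Splitting \eqref{average} at $r=h\in(0,\delta]$ gives
\[
\sup_{t\in[\delta,T]}\abs{\varphi_0^m(t)-\varphi_0^\infty(t)}\le\varpi(h)+2\norm\ell Me^{-mh}.
\]
Letting $m\to\infty$ and then $h\searrow0$ shows that the left side tends to zero almost
surely. It is dominated by the integrable variable $2\norm\ell M$. As
$X_0^m-X_0^\infty=(\varphi_0^\infty-\varphi_0^m)\hat X_t'$, Theorem~\ref{th:imm}\,(b)
follows.
\end{proof}

\subsection{The multiscale expansion}

\begin{proof}[Proof of Theorem~\ref{th:multi}\,(b), (c) and Theorem~\ref{th:imm}\,(c), (d)]
Let $m\in(0,\infty]$ and abbreviate $\varphi=\varphi_0^m(t)$. Inserting \eqref{key} into
\eqref{decomp} gives
\[
\sigma S^m(t)=\big(X(t)-\sigma Y(t)\big)-\big(\cT_{\sigma\varphi}\hat X_t-\hat X_t-\sigma\varphi\hat X_t'\big).
\]
By Taylor's formula in $\cV$,
\[
\norm{S^m}_T\le\sigma^{-1}\norm{X-\sigma Y}_T+\frac\sigma2\norm{\hat X''}_\cV\sup_{t\in[0,T]}\abs{\varphi_0^m(t)}^2.
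\]
On $\Omega^m_{q,\sigma}$, continuity gives $\norm X_T\le\sigma^{1-q}$ and
$\sup\abs{\varphi_0^m}\le\sigma^{-q}$, so \eqref{compX} yields \eqref{rem}. Using
\eqref{compY} and \eqref{key} instead yields \eqref{rem2}.

By \eqref{compY} and \eqref{key}, there is $C_1\ge1$ such that $\sigma M\le1$ implies
$\norm X_T\le C_1\sigma M$ and $\sup\abs{\varphi_0^m}\le C_1M$. For $\sigma\le1$, it follows that
\[
\big\{M\le\sigma^{-q}/(2C_1)\big\}\subseteq\Omega^m_{q,\sigma}.
\]
Markov's inequality for $e^{cM^2}$ now gives \eqref{prob}. For $\sigma>1$, the bound
\eqref{prob} is trivial once $C\ge e^c$.
\end{proof}

\subsection{Approximate minimality}

\begin{proof}[Proof of Theorem~\ref{th:imm}\,(e)]
By \eqref{rankone} we have $J=j^2$ with
$j(\varphi):=\ell_t(\tilde X(t))-\ell(\cT_{\sigma\varphi}\hat X)$. At
$\varphi=\varphi_0^\infty(t)$, parts (a) and (c), the identity $\ell(\hat X')=1$, and
$\abs\varphi\le\sigma^{-q}$ give
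\begin{align*}
\abs j&=\sigma\abs{\ell_t(S^\infty(t))}\le C\sigma^{2-2q},\\
\abs{j'+\sigma}&=\sigma\abs{\ell(\cT_{\sigma\varphi}\hat X'-\hat X')}\le C\sigma^{2-q},\\
\abs{j''}&=\sigma^2\abs{\ell(\cT_{\sigma\varphi}\hat X'')}\le C\sigma^2.
\end{align*}
Insert these into $J'=2jj'$ and $J''=2(j')^2+2jj''$, and note that $4-2q\ge3-q$.
\end{proof}

\section{Conclusions \& Outlook}\label{sec:conclusions}
On a bounded time interval, the multiscale expansion comes down to the pathwise
comparison of Proposition~\ref{prop:comp} and the identities \eqref{phiY} and
\eqref{average}. Stability of the pulse is never used, so the theorems hold for any
pulse whose translation eigenvalue is simple. Stability matters when one wants bounds
that are uniform in time, such as the second-moment estimate
\cite[Proposition~3.5]{EGK}. We have not reproved that estimate or the other two
propositions of \cite[\S3]{EGK}; the two theorems do not depend on them. For times
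that grow as $\sigma\searrow0$, it would be natural to combine
Proposition~\ref{prop:comp} with the restarting procedure of~\cite{GWW,vW}.

\appendix
\section{Proofs of auxiliary results}\label{sec:appendix}
Besides the stable manifold theorem, Rellich's theorem, the stability of the Fredholm
index under compact perturbations, and the stochastic Fubini theorem, we use the
following textbook facts. In them, $G$ generates a $C_0$-semigroup on a separable
Hilbert space $K$.
\begin{enumerate}[(F1)]
\item If $B$ is bounded on $K$, then $G+B$ generates a $C_0$-semigroup. It is given by
the Dyson-Phillips series and satisfies
$e^{t(G+B)}=e^{tG}+\int_0^te^{(t-\tau)G}Be^{\tau(G+B)}\dd\tau$ \cite[\S III.1]{EN}.
\item If $\Phi$ is deterministic and measurable and $\Phi(r)\sqrt Q$ is bounded in the
Hilbert-Schmidt norm, then $\int_0^te^{(t-r)G}\Phi(r)\,\dd W(r)$ has a continuous
version in $K$ \cite[Proposition~7.3]{DPZ}.
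\item For predictable $F$ with integrable paths and constant $\Phi$ as in (F2), a
continuous adapted process solves $\dd U=(GU+F)\dd t+\Phi\,\dd W$ when tested against
$D(G^*)$ if and only if it is given by the variation-of-constants formula
\cite[Theorem~5.4]{DPZ}.
\item A centered Gaussian variable $U$ in a separable Banach space satisfies
$\E e^{c\norm U^2}<\infty$ for some $c>0$ (Fernique's theorem, see
\cite[Chapter~2]{DPZ}).
\end{enumerate}

Equip $\C^2$ with the Hermitian product $\langle\cdot,\cdot\rangle_\eps$ for which
$\abs\zeta_\eps^2=\eps\abs{\zeta_1}^2+\abs{\zeta_2}^2$. In this product the coupling terms of
the Fourier symbol $\mathsf a(k)$ of $A$ cancel:
\begin{equation}\label{symbol}
\re\langle\mathsf a(k)\zeta,\zeta\rangle_\eps=-\eps\nu k^2\abs{\zeta_1}^2-\eps\gamma\abs{\zeta_2}^2.
\end{equation}
Hence the multipliers $e^{t\mathsf a(k)}$ define a $C_0$-semigroup $e^{tA}$ of contractions
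on $H$ and on $\cV$, which commutes with translations.

\subsection{Linearization around the traveling wave}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $\cL_\infty:=A-s\partial_x+\diag(f'(0),0)$ and $\kappa:=\min\{-f'(0),\eps\gamma\}>0$. By
\eqref{symbol}, the symbol $\mathsf a_\infty$ of $\cL_\infty$ satisfies
\begin{equation}\label{symbol2}
\re\langle\mathsf a_\infty(k)\zeta,\zeta\rangle_\eps\le-\kappa\abs\zeta_\eps^2.
\end{equation}

\step{Proof of (a)}
By \eqref{symbol2}, the linearization of \eqref{tw} at the origin has no non-zero
solution $e^{ikx}\zeta$ with $k\in\R$. The origin is thus hyperbolic, and
$(\hat u,\hat u',\hat v)$ decays exponentially. Solving \eqref{tw} for $\hat u''$ and
$\hat v'$ and bootstrapping gives $\hat u,\hat v\in H^3$. Differentiating \eqref{tw}
gives $\cL^\#\hat X'=0$.

\step{Proof of (b)}
The operator $A-s\partial_x$ generates $\cT_{-st}e^{tA}$ on $H$ and on $\cV$. Its domain
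in $H$ is $H^2\times H^1$, because $s\neq0$. Since $f'(\hat u)\in W^{1,\infty}$, the operator
$B(0)$ is bounded on both spaces. Apply (F1) in each; the two semigroups agree because
their series do. Multiplying the identity in (F1) at time $t-r$ by $\cT_{st}$ on the
left and by $\cT_{-sr}$ on the right gives \eqref{duhamel}, as
$B(\tau)=\cT_{s\tau}B(0)\cT_{-s\tau}$. By Gr\"onwall's inequality, \eqref{duhamel} has only
one strongly continuous solution.

\step{Proof of (c)}
Let $D:=H^2\times H^1\subset H_\C$ and $\re\lambda>-\kappa$. By \eqref{symbol2},
$\lambda-\cL_\infty\colon D\to H_\C$ is an isomorphism. The difference
$\cL^\#-\cL_\infty$ multiplies the first component by $f'(\hat u)-f'(0)$, which vanishes at
infinity. It is therefore compact from $D$ to $H_\C$, and $\lambda-\cL^\#$ is Fredholm of
index zero.

If $U\in D$ and $\cL^\#U\in\C\hat X'$, then $U$ and $\cL^\#U$ are bounded and uniformly
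continuous, and $U$ is a classical solution. By Assumption~\ref{ass:pulse}, the kernel
of $\cL^\#$ in $D$ is $\C\hat X'$, and $\hat X'$ does not lie in the range $\cR$. As $\cR$ is
closed and of codimension one, $H_\C=\C\hat X'\oplus\cR$. Define $\ell$ by $\ell(\hat X')=1$
and $\ell|_\cR=0$. It is bounded, and it is real on $H$ because $\cR$ is invariant under
conjugation. The part $\cL^\#_\cR\colon D\cap\cR\to\cR$ of $\cL^\#$ is closed and
bijective. So for small $\lambda\ne0$,
\[
(\lambda-\cL^\#)^{-1}U=\lambda^{-1}\ell(U)\hat X'+(\lambda-\cL^\#_\cR)^{-1}\big(U-\ell(U)\hat X'\big),
\]
and the last term is holomorphic at $\lambda=0$. Thus $0$ is isolated in the spectrum,
and the residue there is $\ell(U)\hat X'$. By the Fredholm property, any circle about $0$ of
radius less than $\kappa$ and less than the modulus of every non-zero eigenvalue gives
this same projection. The circle used in~\cite{EGK} is of this kind.

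Finally, $e^{t\cL^\#}\hat X'=\hat X'$, and
$e^{t\cL^\#}U-U=\cL^\#\int_0^te^{\tau\cL^\#}U\,\dd\tau\in\cR$ for all $U$. These two facts are
\eqref{invariance}.
\end{proof}

\subsection{Existence, uniqueness, and comparison}

\begin{lemma}\label{lem:energy}
Let $g\in L^2(0,T;L^2)$ and $R(t)=(w(t),p(t))^\top:=\int_0^te^{(t-r)A}g(r)\be\,\dd r$. Then
$R\in C([0,T];\cV)$, and for $t\in[0,T]$,
\begin{subequations}
\begin{align}
\norm{w(t)}^2+2\nu\int_0^t\norm{\partial_xw}^2\,\dd r&\le2\int_0^t(g,w)_{L^2}\,\dd r,\label{en1}\\
\norm{R(t)}_\cV^2&\le C\int_0^t\norm g^2\,\dd r.\label{en2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Denote the Fourier transform in $x$ by a check. For almost every $k$ we have
$\partial_t\check R=\mathsf a(k)\check R+\check g\be$ and $\check R(0)=0$. By \eqref{symbol},
\[
\partial_t\abs{\check R}_\eps^2+2\eps\nu k^2\abs{\check w}^2\le2\eps\re\big(\check g\,\overline{\check w}\big).
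\]
Integration in $t$ and $k$ gives \eqref{en1}. The right side is at most
$2\eps\nu k^2\abs{\check w}^2+\eps\abs{\check g}^2/(2\nu k^2)$, so that
$k^2\abs{\check R(t)}_\eps^2\le\frac{\eps}{2\nu}\int_0^t\abs{\check g}^2\dd r$. Since
$e^{t\mathsf a(k)}$ is a contraction, we also have
$\abs{\check R(t)}_\eps^2\le\eps T\int_0^t\abs{\check g}^2\dd r$. Integrating these two bounds
in $k$ gives \eqref{en2}. They also provide an integrable majorant independent of $t$,
so continuity in $\cV$ follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Put $n_t(w):=f(\hat u_t+w)-f(\hat u_t)-f'(\hat u_t)w$. For $w\in H^1$ and $b\in L^\infty$,
the inequality $\norm w_{L^\infty}^2\le2\norm w\norm{\partial_xw}$ turns \eqref{f2} and
\eqref{f3} into
\begin{subequations}
\begin{align}
\norm{f(b+w)-f(b)}&\le C\big(1+\norm b_{L^\infty}^2+\norm w\norm{\partial_xw}\big)\norm w,\label{n1}\\
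\norm{n_t(w)}&\le C\norm w_{H^1}^2\big(1+\norm w_{H^1}\big).\label{n2}
\end{align}
\end{subequations}

\step{The process $Y$}
We have
$\cT_{-st}Y(t)=e^{t\cL^\#}Y^{(0)}+\int_0^te^{(t-r)\cL^\#}\cT_{-sr}\be\,\dd W(r)$, and the
Hilbert-Schmidt norm of $\cT_{-sr}\be\sqrt Q\colon L^2\to\cV$ is constant in $r$. By (F2),
$Y$ has a continuous version in $\cV$. It is a Gaussian element of $C([0,T];\cV)$, so (F4)
gives $\E e^{cM^2}<\infty$. Inserting \eqref{duhamel} into \eqref{defY} and applying
the stochastic Fubini theorem, we get
\begin{equation}\label{mildY}
Y(t)=e^{tA}Y^{(0)}+\int_0^te^{(t-r)A}B(r)Y(r)\,\dd r+\int_0^te^{(t-r)A}\be\,\dd W(r).
\end{equation}

\step{A deterministic equation}
Fix a path, let $z$ be the first component of $\sigma Y$, and put $b:=\hat u_t+z$. By
\eqref{mildY}, $X=\sigma Y+R$ satisfies the variation-of-constants formula for
\eqref{eqX} if and only if $R=(w,p)^\top$ solves
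\begin{equation}\label{eqR}
R(t)=\int_0^te^{(t-r)A}g(r)\be\,\dd r,\qquad g:=f(\hat u_t+z+w)-f(\hat u_t)-f'(\hat u_t)z.
\end{equation}
Since $u=z+w$, the source can be written in two ways:
\begin{equation}\label{twoways}
g=f'(\hat u_t)w+n_t(u)=\big(f(b+w)-f(b)\big)+n_t(z).
\end{equation}

\step{The two estimates}
Let $R\in C([0,T'];\cV)$ solve \eqref{eqR} for some $T'\le T$; the constants below do not
depend on $T'$. The first form in \eqref{twoways} and \eqref{en2} give
\[
\norm{R(t)}_\cV^2\le C\int_0^t\big(\norm R_\cV^2+\norm{n_r(u)}^2\big)\,\dd r.
\]
Gr\"onwall's inequality and \eqref{n2} yield \eqref{compX} on $[0,T']$.

Next let $\rho:=\sigma M$ and $\alpha:=\rho^2(1+\rho)$. Then $\norm{n_t(z)}\le C\alpha$ by
\eqref{n2}, and $\norm b_{L^\infty}\le C(1+\rho)$. The second form in \eqref{twoways} and
\eqref{f1} give $2(g,w)_{L^2}\le(2\eta+1)\norm w^2+C\alpha^2$. By \eqref{en1} and
Gr\"onwall's inequality,
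\[
\sup_{t\le T'}\norm{w(t)}^2+\int_0^{T'}\norm{\partial_xw}^2\,\dd r\le C\alpha^2.
\]
With \eqref{n1}, this implies
\[
\int_0^{T'}\norm g^2\,\dd r\le C\alpha^2\big((1+\rho)^4+\alpha^4\big)\le C\rho^4(1+\rho)^{14}.
\]
Now \eqref{en2} yields \eqref{compY} on $[0,T']$.

\step{Existence}
By \eqref{n1}, the map $(z,w)\mapsto g$ is Lipschitz from bounded subsets of $H^1\times H^1$
into $L^2$, uniformly in $t$. By \eqref{en2} and the contraction principle, \eqref{eqR} has
a unique local solution in $\cV$, which can be continued as long as it stays bounded. The
bound \eqref{compY} makes it global. The same Lipschitz property, \eqref{en2}, and
Gr\"onwall's inequality show that $R|_{[0,t]}$ depends continuously on
$z|_{[0,t]}\in C([0,t];H^1)$. Hence $X:=\sigma Y+R$ is adapted.

By \eqref{compY}, all moments of $\norm X_T$ are finite. By (F3), $X$ solves \eqref{eqX}
when tested against $D(A^*)=H^2\times L^2$. This space is dense in $V$, and
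$A\colon V\to V^*$ is bounded. So $X$ is a variational solution.

\step{Uniqueness}
Variational solutions $X_1,X_2$ have paths in $C([0,T];H)\cap L^2(0,T;V)$. By \eqref{n1},
their reaction terms lie in $L^2(0,T;L^2)$. By (F3), $X_1-X_2$ is then of the form treated
in Lemma~\ref{lem:energy}, with $w=u_1-u_2$ and $g=f(\hat u_t+u_1)-f(\hat u_t+u_2)$. From
\eqref{en1} and \eqref{f1} we get $\norm{w(t)}^2\le2\eta\int_0^t\norm w^2\dd r$. Thus $w=0$,
hence $g=0$ and $X_1=X_2$.
\end{proof}

\end{document}
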